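\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Pc}{P_{\mathrm c}}
\newcommand{\les}{\lesssim}
\newcommand{\sh}{^{\sharp}}
\newcommand{\df}{\triangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}
\newcommand{\pfof}[1]{\medskip\noindent{\bf Proof of #1.}\quad}
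\newcommand{\myqed}{\hspace*{\fill}{\bf\small Q.E.D.}\medskip}

\begin{document}
\noindent Claude. Autonomous unpublished manuscript

\vspace{1cm}
\begin{center}
{\Large\bf Asymptotic Dynamics near Nonlinear Ground States:}\\[.5cm]
{\large\bf Radiation Dominated Solutions Have Codimension Two}
\end{center}

\begin{abstract}
We study the cubic Schr\"odinger equation in $\R^3$ with a potential that has
two bound states and satisfies the Fermi golden rule. Tsai and Yau found two
kinds of solutions converging to a nonlinear ground state, resonance dominated
and radiation dominated, and conjectured that the second kind has lower
dimension. We prove that every localized solution of small mass which converges
to a ground state is of one of these two kinds. The radiation dominated data
form a $C^1$ manifold of real codimension two. Off this manifold the excited
state amplitude is asymptotic to $(2\Gamma t)^{-1/2}$. The only localization
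needed is $\bk{x}^s\psi_0\in L^2$ with $s>1/2$, and this norm may be large. The
exponent $1/2$ is sharp: for $0\le s<1/2$ the amplitude is $o(t^{-s})$, and any
prescribed better rate fails for generic data.
\end{abstract}

\section{Introduction}

Let $H=-\Delta+V$ on $\R^3$ with $V$ real, and let $\la\ne0$ be real. We are
concerned with the behavior as $t\to\infty$ of $H^1$ solutions of
\begin{equation}\label{Sch}
i\pd_t\psi=H\psi+\la|\psi|^2\psi,\qquad \psi(0)=\psi_0 .
\end{equation}
They conserve $\norm{\psi}_2$ and the energy
$\cE(\psi)=\frac12(\psi,H\psi)+\frac\la4\norm\psi_4^4$. We write
\[
(f,g)=\int\bar fg,\quad \bk{f,g}=\Re(f,g),\quad
\bk x=(1+|x|^2)^{1/2},\quad \bk t=1+|t|,
\]
and $L^{2,s}=\bk x^{-s}L^2$. Two assumptions are in force throughout.

\medskip\noindent{\bf Assumption A1}: $|V|+|\nabla V|\le C\bk x^{-3-\sigma_0}$
for some $\sigma_0>0$, and $0$ is neither an eigenvalue nor a resonance of $H$.
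The operator $H$ has exactly two eigenvalues $e_0<e_1<0$. They are simple, with
real normalized eigenfunctions $\phi_0,\phi_1$.

\medskip\noindent{\bf Assumption A2}: Resonance condition. Let $\Pc$ be the
projection onto the continuous spectral subspace of $H$, let $G=\phi_0\phi_1^2$,
and put
\[
\gamma(\mu)=\Im\Big(G,\frac1{H-\mu-i0}\Pc G\Big)
=\Re\int_0^\infty(G,e^{-it(H-\mu)}\Pc G)\,dt .
\]
We assume $2e_1-e_0>0$ and $\gamma_0:=\gamma(2e_1-e_0)>0$.

\medskip
When $|\la|n^2$ is small there is a real nonlinear ground state $Q=Q_n$,
\begin{equation}\label{Q}
HQ+\la Q^3=EQ,\qquad\norm Q_2=n,\qquad Q\approx n\phi_0,\quad E=E(n)\approx e_0 .
\end{equation}
The linearization about $Q$ has a mode of frequency $\ka=\ka(n)\approx e_1-e_0$.
It is given by real functions $u_+\approx\phi_1$, $u_-\approx0$ with
\begin{equation}\label{mode}
(H-E+2\la Q^2)u_\pm+\la Q^2u_\mp=\pm\ka u_\pm,\qquad
\norm{u_+}_2^2-\norm{u_-}_2^2=1 .
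\end{equation}
We measure dispersion in the space
\[
Y=L^4+L^\infty,
\]
whose norm dominates the local norm $\norm{\bk x^{-2}f}_2$. In a
$Y$-neighborhood $\cN$ of the ground states we have the decomposition (see
Section 2)
\begin{equation}\label{dec}
\psi=\Phi(y)+\eta,\qquad \Phi(y)=e^{i\theta}(Q_n+zu_++\bar zu_-),\qquad
\bk{i\eta,\pd_j\Phi}=0 .
\end{equation}
Here $y=(\theta,n,z)\in\R\times\R\times\C$, and $\pd_j$ runs over the four real
derivatives in $y$. We call $z$ the excited state amplitude and $\eta$ the
dispersive wave.

Let $\la_0>0$ be small, depending only on $V$. Denote by $\cB$ the set of
$\psi_0\in H^1$ with $|\la|\norm{\psi_0}_2^2<\la_0$ whose solution exists for
all $t\ge0$ and satisfies
\begin{equation}\label{basin}
d(t):=\inf_\theta\norm{\psi(t)-e^{i\theta}Q_{n_\infty}}_Y\to0
\qquad\text{for some } 0<n_\infty\le\norm{\psi_0}_2 .
\end{equation}
The set $\cB$ is open in $H^1$ and contains the ground states with
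$|\la|n^2<\la_0$. This expresses their known asymptotic stability, and it is
derived again in Section 6.

A Banach space $X$ is called {\it admissible} if there are continuous embeddings
\[
\Sigma\subset X\subset H^1\cap L^{2,s}\ \text{ with } s>\tfrac12,
\qquad\text{or}\qquad
\Sigma\subset X\subset H^1\cap L^p\ \text{ with }1\le p<\tfrac43 .
\]
Here $\Sigma=\{f:e^{\nu\bk x}f\in H^2\}$ with a fixed small $\nu>0$. The space
$H^2\cap W^{2,1}$ used in \cite{TY1} is one example.

\begin{theorem}\label{main1}
There are $\la_0>0$ and a positive function $\Gamma(\la,n)$, with
$\Gamma=2\la^2n^2(\gamma_0+o(1))$ as $\la n^2\to0$, such that the following hold
for every admissible $X$.

$(1)$ {\bf [Dichotomy]} There is $\sigma=\sigma(X)>0$ such that every solution
with $\psi_0\in\cB\cap X$ has exactly one of the properties
\begin{align*}
&\text{resonance dominated:}&&
\lim_{t\to\infty}t\,|z(t)|^2=\frac1{2\Gamma(\la,n_\infty)};\\
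&\text{radiation dominated:}&& |z(t)|=O(t^{-1-\sigma}).
\end{align*}

$(2)$ {\bf [Radiation dominated solutions]} The radiation dominated data form a
relatively closed $C^1$ submanifold $\cM$ of $\cB\cap X$, of real codimension
two. In particular, the resonance dominated data are open and dense in
$\cB\cap X$. In an $X$-neighborhood of any ground state in $\cB$, the manifold
$\cM$ is a $C^1$ graph
\[
z=g(\theta,n,\Pc\eta),\qquad |g|\le C\norm\eta_X^2 .
\]

$(3)$ {\bf [Integrable data]} Let $\psi_0\in\cB\cap L^1$. For large $t$, with
$C$ depending on $\psi_0$, a resonance dominated solution satisfies
\[
C^{-1}t^{-1/2}\le d(t)\le Ct^{-1/2},\qquad
\norm{\eta(t)}_Y+|n(t)-n_\infty|\le Ct^{-1},
\]
and a radiation dominated solution satisfies
\[
d(t)\le Ct^{-3/2},\qquad |z(t)|+|n(t)-n_\infty|\le Ct^{-2}.
\]
\end{theorem}

Thus for integrable data $d(t)$ never decays at a rate strictly between
$t^{-1/2}$ and $t^{-3/2}$. The next theorem shows that the exponent $1/2$ in the
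condition $s>1/2$ cannot be lowered, and gives the optimal decay below it.

\begin{theorem}\label{main2}
Let $\la_0$ be as in Theorem \ref{main1}, $0\le s<1/2$, and
$X_s=H^1\cap L^{2,s}$.

$(1)$ Every solution with $\psi_0\in\cB\cap X_s$ satisfies $|z(t)|=o(t^{-s})$.

$(2)$ Let $\omega(t)>0$ be any function tending to $0$ as $t\to\infty$. For all
$\psi_0$ in a dense $G_\delta$ subset of $\cB\cap X_s$,
\[
\limsup_{t\to\infty}\frac{t^s|z(t)|}{\omega(t)}=\infty .
\]
In particular, generic data in $\cB\cap X_s$ are neither resonance dominated nor
radiation dominated.
\end{theorem}

We now compare these statements with earlier work. Damping of a discrete mode by
the nonlinear Fermi golden rule goes back to Sigal \cite{S}, Buslaev and
Perelman \cite{BP}, and Soffer and Weinstein \cite{SW1}. For \eqref{Sch}, Tsai
and Yau \cite{TY1} treated perturbations of a ground state that are small in
$H^2\cap W^{2,1}$. They proved the upper bound $t^{-1/2}$, and a lower bound of
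the same order when $\norm{\eta(0)}\le C|z(0)|^{3/2}$. They also constructed
solutions with local decay $t^{-3/2}$ from scattering data, and conjectured that
such solutions are of lower dimension. In \cite{TY2,TY3} they passed to general
small data in $H^1\cap L^{2,s}$, $s>3$; see also \cite{SW2}. The conjecture is
restated in \cite{TY3} for all solutions that approach a ground state faster
than $t^{-1/2}$. Theorem \ref{main1} proves it, identifies the codimension, and
shows that the list of two behaviors is complete. It also weakens the sufficient
condition for resonance domination to $\norm{\eta(0)}_X<c|z(0)|^{1/2}$.

Later work went mainly in two directions. Decay estimates for localized data
were extended to higher order resonances \cite{GSi}, to degenerate modes
\cite{GW}, and to Klein--Gordon equations \cite{LP,LLY,F}. The lower bounds known
to us assume that the discrete mode is initially not too small compared with the
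dispersive wave; see for instance \cite[Remark 1.3]{F}. In the other direction,
asymptotic stability was proved in $H^1$ without a rate \cite{GNT,C,CM1}. We know
of no earlier version of the dichotomy, of the manifold $\cM$, or of the
threshold in Theorem \ref{main2}. Unlike the center-stable manifolds of
\cite{B,MY}, $\cM$ is not associated with an unstable eigenvalue. We do not
treat the endpoint $s=1/2$, nor the solutions that tend to zero or to a
nonlinear excited state.

The proof of Theorem \ref{main1} rests on a scalar equation. For a suitable
$\rho\approx|z|^2$, the function $p=\bk t\rho$ satisfies
$\bk t\dot p=p(1-2\Gamma p)$ up to errors that are small whatever the relative
size of $z$ and $\eta$. If $p$ ever exceeds a fixed small level, it converges to
$1/(2\Gamma)$. If it never does, the equation for $z$ can be integrated backward
from infinity, and this gives fast decay. Two fast solutions can be compared for
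all time, although their phases separate linearly, and the comparison yields
$\cM$. For Theorem \ref{main2} we add a distant incoming wave whose phase on
arrival is locked to that of $e^{i\theta}z^2$. It feeds the excited state, and
it is small in $X_s$ when $s<1/2$.

Several devices are borrowed. The kernel $\min(t^{-3/4},t^{-3/2})$, and the idea
of measuring a wave by its future linear evolution, appear in \cite{TY2,TY3}.
The reduction of $\eta$ to $\Pc\eta$ follows \cite{GNT}. Differentiating the
residual of a profile, and using its energy in place of most normal form
transformations, comes from the refined profile method \cite{CM2,MY}. Decreasing
time weights in difference estimates are used in \cite{B}, and topological
shooting in \cite{CMM}. The rest of the paper is arranged as follows.

\begin{verse}
Section 2. The set-up of the problem\\
Section 3. Properties of the linear evolution\\
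Section 4. Main oscillation terms of the dispersive wave\\
Section 5. Excited state equation and normal form\\
Section 6. Convergence to a ground state\\
Section 7. The dichotomy\\
Section 8. Radiation dominated solutions\\
Section 9. Weakly localized solutions
\end{verse}

\section{The set-up of the problem}

\subsection{Ground state family}

The space $\Sigma$ is an algebra contained in $L^1\cap L^\infty$. For small $\nu$
it contains $\phi_0,\phi_1$, and for $e\le e_1/2$ the operator
$H-e:\Sigma\to e^{-\nu\bk x}L^2$ is a compact perturbation of an isomorphism.
Since $e_0,e_1$ are simple and $2e_0-e_1<e_0$, the implicit function theorem
solves \eqref{Q} and \eqref{mode}. The quantities $Q_n/n$, $u_\pm\in\Sigma$ and
$E,\ka\in\R$ are smooth functions of $\la n^2$. At $\la n^2=0$ we have
$Q_n/n=\phi_0$, $u_+=\phi_1$, $u_-=0$, $E=e_0$ and $\ka=e_1-e_0$.

The substitution $(\psi,\la)\to(\psi/n_*,\la n_*^2)$ preserves \eqref{Sch} and
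$|\la|\norm\psi_2^2$, and divides $n,z,\eta$ by $n_*$. So we may always take the
reference ground state to be $Q_1$. We shall define $\Gamma=\Gamma(\la,1)$ and
set $\Gamma(\la,n)=n^{-2}\Gamma(\la n^2,1)$. The estimates below are made under
the standing condition
\begin{equation}\label{stand}
0<|\la|\le\la_0,\qquad|\la|\norm\psi_2^2\le12\la_0 .
\end{equation}

Convention: the constants in $C_0$ and $O_0(\cdot)$ depend only on $V$. Those in
$C$, $O(\cdot)$ and $\les$ may also depend on $\la$ and on the exponent $a$
introduced in Section 3. The parameter $\delta$ is small depending on $V,\la,a$,
and no constant depends on it. Repeated indices $j,k$ are summed.

\subsection{Coordinates}

Let $\frac12\le n\le2$ and $|z|\le1$. At $\la=0$ the four vectors $\pd_j\Phi$
form a real basis of $\C\phi_0+\C\phi_1$. Hence for small $\la_0$ the
antisymmetric matrix
\[
\Omega_{kj}=\bk{i\pd_k\Phi,\pd_j\Phi}
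\]
has a uniformly bounded inverse, and $\Pc\pd_j\Phi=O_0(\la)$ in $\Sigma$. For
$\xi\in\Pc Y$ there is then a unique $K(y)\xi\in\C\phi_0+\C\phi_1$ such that
$\eta=\xi+K(y)\xi$ satisfies the orthogonality conditions in \eqref{dec}. The
operator $K(y)$ is real linear and smooth in $y$, and
\[
\norm{K(y)}_{Y\to\Sigma}\le C_0|\la|,\qquad
K(\theta,n,z)=e^{i\theta}K(0,n,z)e^{-i\theta}.
\]
The map $(y,\xi)\mapsto\Phi(y)+(1+K(y))\xi$, with $\theta$ taken modulo $2\pi$,
embeds $\{z=0,\xi=0\}$ in $Y$ and has invertible derivative there. It is
therefore a diffeomorphism from a neighborhood of this set onto a neighborhood
$\cN$ of the ground states. This defines \eqref{dec}, with $\xi=\Pc\eta$. The
coordinates $(y,\xi)$ are also smooth in every Banach space between $\Sigma$ and
$Y$. Put
\[
r=\norm\xi_Y,\qquad\text{so that}\quad r/2\le\norm\eta_Y\le2r .
\]
A solution is called {\it $\delta$-close} on a time interval if \eqref{stand}
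holds and $|n-1|+|z|+r\le\delta$ on that interval.

\subsection{The equations}

Let $\cE'(\psi)=H\psi+\la|\psi|^2\psi$. Define a vector $U(y)\in\R^4$ and a
residual $R(y)\in\Sigma$ by
\begin{equation}\label{UR}
\cE'(\Phi)=iU_k\pd_k\Phi+R,\qquad\bk{R,\pd_j\Phi}=0 .
\end{equation}
Then $U$ and $e^{-i\theta}R$ are smooth and independent of $\theta$. With
$\zeta=zu_++\bar zu_-$ and $U^0=(-E,0,-i\ka z)$, equations \eqref{Q} and
\eqref{mode} give
\[
\cE'(\Phi)-iU^0_k\pd_k\Phi=\la e^{i\theta}\big[Q(2|\zeta|^2+\zeta^2)+|\zeta|^2\zeta\big].
\]
The residual is the image of the right side under a projection equal to
$\Pc+O_0(\la)$. Hence
\begin{equation}\label{Uest}
U-U^0=O(|z|^2),\qquad R=O(|z|^2).
\end{equation}
Let $R^{(2)}(\theta,z)$ be the part of $R(\theta,1,z)$ that is quadratic in
$(z,\bar z)$. Then, in $\Sigma$,
\begin{equation}\label{R2}
R^{(2)}=\la e^{i\theta}(z^2+2|z|^2)\Pc G+O_0(\la^2|z|^2).
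\end{equation}
Write $\cE'(\Phi+\eta)=\cE'(\Phi)+(H+W)\eta+N$, where
\[
W(y)\eta=\la(2|\Phi|^2\eta+\Phi^2\bar\eta),\qquad
N=\la(2\Phi|\eta|^2+\bar\Phi\eta^2+|\eta|^2\eta).
\]
Source terms will be measured in $Y'=L^1\cap L^{4/3}$. When two solutions are
compared, $\df$ denotes a difference, and $|z|$, $r$ on the right side of an
inequality denote the sums of their two values.

\begin{lemma}\label{eqs}
A $\delta$-close solution satisfies
\begin{gather}
\dot y=U+w,\qquad i\pd_t\xi=H\xi+\Pc F,\qquad F=W\eta+R+N-iw_k\pd_k\Phi,\label{sys}\\
\big(\Omega_{kj}+\bk{\eta,i\pd_j\pd_k\Phi}\big)w_k=\bk{\eta,\pd_jR}+\bk{N,\pd_j\Phi}.\label{mod}
\end{gather}
The function $w(y,\xi)$ defined by \eqref{mod} obeys
\begin{equation}\label{west}
|w|+|\pd_{\theta,n}w|\les|z|r+r^2,\qquad|\pd_{z,\bar z}w|\les r,\qquad
\norm{\pd_\xi w}\les|z|+r .
\end{equation}
Moreover,
\begin{align}
\norm F_{Y'}&\le C_0\la_0r+C|z|^2,\label{Fest}\\
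\norm{\df F}_{Y'}&\le C_0\la_0\norm{\df\xi}_Y+C|\df y|(r+|z|^2)+C|z||\df z| .\label{dF}
\end{align}
\end{lemma}

\pf Put $w=\dot y-U$. By \eqref{UR}, $i\pd_t\eta=H\eta+F$, which gives
\eqref{sys}. Pair this equation with $\pd_j\Phi$. Differentiating the
orthogonality conditions in $t$, and \eqref{UR} in $y_j$, we find
\[
\bk{i\pd_t\eta,\pd_j\Phi}=\dot y_k\bk{\eta,i\pd_j\pd_k\Phi},\qquad
\bk{\eta,(H+W)\pd_j\Phi}=U_k\bk{\eta,i\pd_j\pd_k\Phi}+\bk{\eta,\pd_jR}.
\]
As $H+W$ is symmetric for $\bk{\cdot,\cdot}$, \eqref{mod} follows. Products of
at most three elements of $Y$ can be integrated against $\Sigma$. So $w$ is
smooth, and \eqref{west} follows from $\pd_jR=O(|z|)$.

H\"older's inequality gives
\begin{equation}\label{holder}
\norm{fg}_{Y'}\le C_0\norm f_{L^1\cap L^2}\norm g_Y .
\end{equation}
In particular
$\norm\eta_4^4\le C_0r\norm{|\eta|^2\eta}_{Y'}\le C_0r^2\norm\eta_{L^2\cap L^4}^2$,
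and thus
\begin{equation}\label{L4}
\norm\eta_4^2\le C_0(r\norm\eta_2+r^2),\qquad
|\la|\norm\eta_{L^2\cap L^4}^2\le C_0\la_0 .
\end{equation}
By \eqref{holder} and \eqref{L4}, the terms $W\eta$ and $\la|\eta|^2\eta$ are
Lipschitz in $\eta$ from $Y$ to $Y'$, with constant $C_0\la_0$. The other terms
of $F$ have Lipschitz constant $C\delta\le\la_0$ in $\xi$. Variation of $y$
contributes $O(|\df y|r)$ to $\df(F-R)$, and
$\df R=O(|z||\df z|+|z|^2|\df y|)$. This proves \eqref{Fest} and \eqref{dF}.
\myqed

\section{Properties of the linear evolution}

Under Assumption A1, Goldberg and Schlag \cite[Theorem 2]{GS} proved
$\norm{e^{-itH}\Pc}_{L^1\to L^\infty}\le C_0|t|^{-3/2}$. By Keel and Tao
\cite{KT} this implies $\norm{e^{-itH}\Pc f}_{L^2_tL^6_x}\le C_0\norm f_2$. Both
bounds also hold for $e^{it\Delta}$. The first shows that $\gamma(\mu)$ is
continuous. For $t>0$ put
\[
k(t)=\min(t^{-3/4},t^{-3/2}),\qquad k_1(t)=\min(t^{-3/4},t^{-5/4}).
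\]
Interpolation with the $L^2$ bound gives
\begin{equation}\label{disp}
\norm{e^{-itH}\Pc f}_Y\le C_0k(t)\norm f_{Y'},\qquad
\norm{e^{-itH}\Pc f}_Y\le C_0k_1(t)\norm f_{L^{12/11}\cap L^{4/3}} .
\end{equation}
For functions of $t\ge0$ we write
\[
(k*f)(t)=\int_0^tk(t-\tau)f(\tau)\,d\tau,\qquad f\sh=f+k_1*f,\qquad
\norm f_{a,T}=\norm{\bk t^af}_{L^2(0,T)} .
\]

\begin{lemma}\label{conv}
$(a)$ $k*k\le C_0k$, $\ k_1*k_1\le C_0k_1$, $\ k_1*\bk t^{-1}\le C_0\bk t^{-1}$,
and $k*\bk t^{-3/2}\le C_0\bk t^{-3/2}$.

$(b)$ If $a<3/4$, then $\norm{f\sh}_{a,T}\les\norm f_{a,T}$ uniformly in
$T\le\infty$.

$(c)$ Let $u,f\ge0$ with $u$ locally bounded. If $u\le f+c\,k*u$ and $c$ is
below a small absolute constant, then $u\le f+C_0c\,k*f$.
\end{lemma}

\pf For (a), split the integrals at $\tau=t/2$. Part (c) follows by iteration
from (a). Part (b) is Young's inequality if $a\le0$, and so is the contribution
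of $\tau\ge t/2$ or of $t\le1$ if $a>0$. The remaining part of
$\bk t^a\,k_1*f$ is at most
$C\bk t^{a-5/4}(\int_0^t\bk\tau^{-2a}d\tau)^{1/2}\norm f_{a,T}$, which is square
integrable for $a<3/4$. \myqed

For $0\le a<3/4$ and $f\in H^1$ define
\[
m_f(t)=\norm{e^{-itH}\Pc f}_Y,\qquad[f]_a=\sup_{t\ge0}m_f(t)+\norm{m_f}_{a,\infty}.
\]
We have $m_f\le C_0\norm f_{H^1}$, and $m_f(t)\to0$ by density of $L^1\cap H^1$.
Let $Z_a$ be the closure of $C_c^\infty$ in the Banach space with norm
$\norm f_{H^1}+[f]_a$.

\begin{lemma}\label{embed}
Every admissible $X$ is continuously and densely embedded in $Z_a$ for some
$a\in(1/2,3/4)$. Also $H^1\cap L^{2,1}\subset Z_a$ for all $a<3/4$, and
$X_s\subset Z_s$ for $0\le s<1/2$. In particular $Z_0=H^1$.
\end{lemma}

\pf Let $M(t)=\norm{e^{it\Delta}f}_Y$. Duhamel's formula, \eqref{holder} and
\eqref{disp} give $m_f\le C_0(M+k*M)$. By Lemma \ref{conv} and density of
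$C_c^\infty$, it suffices to bound $t^aM$ in $L^2(1,\infty)$.

The norm of $M$ in $L^2(T,2T)$ is at most $CT^{-1}\norm f_1$, and at most
$C\norm f_2$. Splitting $f$ at height $T^{-2/p}\norm f_p$, we bound it by
$CT^{1-2/p}\norm f_p$. This covers $H^1\cap L^p$ when $a<2/p-1$.

The explicit kernel of $e^{it\Delta}$ gives
$|e^{it\Delta}f(x)|=ct^{-3/2}|(e^{-i\Delta/4t}\hat f)(x/2t)|$. Therefore
\[
\norm{t^{b}e^{it\Delta}f}_{L^2(0,\infty;L^q)}
=c_q\norm{e^{-i\tau\Delta}\hat f}_{L^2(0,\infty;L^q)},\qquad b=\frac12-\frac3q .
\]
For $6\le q<\infty$, the Sobolev and Strichartz inequalities bound the right
side by $C\norm{|x|^bf}_2$. Taking $b=s$ gives $X_s\subset Z_s$. For $q=\infty$
and $f$ supported in $|x|\le\varrho$, Bernstein's inequality gives the bound
$C\varrho^{1/2}\norm f_2$ instead. Since also
$\norm f_1\le C\varrho^{3/2}\norm f_2$, such an $f$ satisfies
\[
\norm M_{L^2(T,2T)}\le CT^{-(1+\vartheta)/2}\varrho^{1/2+\vartheta}\norm f_2,
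\qquad0\le\vartheta\le1 .
\]
Summing over dyadic $T$ and $\varrho$ covers $H^1\cap L^{2,s}$ when
$1/2<s\le1$ and $a<1/4+s/2$. \myqed

Let $S_T$ be the time $T$ map of \eqref{Sch}. We use the standard local theory
\cite[Chapter 4]{Caz}. The domain of $S_T$ is open in $H^1$, and a solution
continues as long as its $H^1$ norm stays bounded. The solution is the fixed
point of a polynomial contraction, so it depends smoothly on $\psi_0\in H^1$ as
an element of $C_tH^1\cap L^2_tW^{1,6}$ on compact time intervals.

\begin{lemma}\label{flow}
On its domain, $S_T$ is a homeomorphism onto an open set in $H^1\cap L^{2,s}$
for $0\le s\le1$, and a smooth diffeomorphism onto an open set in $Z_a$. If
$\psi_0\in H^1\cap L^1$, then $m_{\psi(T)}(t)=O(\bk t^{-3/2})$.
\end{lemma}

\pf For two solutions we have
\[
\Big|\frac d{dt}\norm{\bk x^s\df\psi}_2\Big|\les\norm{\df\psi}_{H^1}
+(\norm{\psi_1}_\infty^2+\norm{\psi_2}_\infty^2)\norm{\bk x^s\df\psi}_2,
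\]
as one justifies by truncating the weight. Since $W^{1,6}\subset L^\infty$,
Gronwall's inequality gives the first claim. Next,
\[
S_T\psi_0=e^{-iTH}\psi_0-i\la\int_0^Te^{-i(T-\tau)H}|\psi|^2\psi\,d\tau .
\]
The first term is bounded for the norm of $Z_a$. The map
$\psi_0\mapsto|\psi|^2\psi$ is smooth from $H^1$ to $C_t(L^1\cap L^2)$. For
$|\sigma|\le|T|$, the Strichartz and decay estimates give
\[
\norm{\bk t^ae^{-i(t+\sigma)H}\Pc f}_{L^2(0,\infty;Y)}\le C_T\norm f_{L^1\cap L^2}.
\]
So $S_T$ is smooth for the norm of $Z_a$. It preserves $H^1\cap L^{2,1}$, and
hence its closure $Z_a$. The same applies to the inverse $S_{-T}$. The last
claim follows from the formula for $S_T$ and \eqref{disp}. \myqed

\section{Main oscillation terms of the dispersive wave}

In this section and the next, the solution is $\delta$-close on $[0,T]$, and
$E,\ka$ without argument are evaluated at $n=1$. Put
\[
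\xi^{(1)}(t)=e^{-itH}\xi(0),\qquad m(t)=\norm{\xi^{(1)}(t)}_Y .
\]
Duhamel's formula, \eqref{Fest}, \eqref{disp} and Lemma \ref{conv}(c) give
\begin{equation}\label{rest}
r\les m+k*m+k*|z|^2 .
\end{equation}

We now extract the part of $\xi$ that is quadratic in $z$. For
$\al=(\al_0,\al_1)$ with $\al_0+\al_1=2$, let
\[
v_\al=e^{i\theta}z^{\al_0}\bar z^{\al_1},\qquad
\mu_\al=E+(\al_0-\al_1)\ka,\qquad\mu=\mu_{20}=2e_1-e_0+O_0(\la).
\]
We take $\la_0$ so small that $\gamma(\mu)\ge\frac34\gamma_0$. By \eqref{Uest}
and \eqref{west},
\begin{equation}\label{slow}
|\dot z+i\ka z|\les\delta|z|+r^2,\qquad
|\dot v_\al+i\mu_\al v_\al|\les\delta|z|^2+|z|r^2 .
\end{equation}
Let $B(\theta)$ be the operator $W(1+K)$ at $y=(\theta,1,0)$. It is real linear,
$B(\theta)=e^{i\theta}B(0)e^{-i\theta}$, and
$\norm B_{Y\to Y'}\le C_0|\la|$. For any three $\xi_\al\in\Pc Y$ we can
therefore write
\[
B(\theta)\sum_\al v_\al\xi_\al+R^{(2)}=\sum_\al v_\al J_\al .
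\]
The $J_\al\in Y'$ are affine functions of the $\xi_\al$, with Lipschitz constant
$C_0|\la|$. Since $k\in L^1$, the system
\begin{equation}\label{xial}
\xi_\al=-i\int_0^\infty e^{-i\sigma(H-\mu_\al)}\Pc J_\al\,d\sigma
\end{equation}
has a unique solution, by contraction. By \eqref{R2}, $\xi_\al=O_0(\la)$ and
\begin{equation}\label{xi20}
\xi_{20}=-i\la\int_0^\infty e^{-i\sigma(H-\mu)}\Pc G\,d\sigma+O_0(\la^2)
\quad\text{in }Y .
\end{equation}
Define
\[
\xi^{(2)}=\sum_\al v_\al\xi_\al,\qquad\xi^{(3)}=\xi-\xi^{(1)}-\xi^{(2)} .
\]

\begin{lemma}\label{xi3}
Given $\e>0$, for all sufficiently small $\delta$,
\[
\norm{\xi^{(3)}}_Y\le C_0|\la|m\sh+\e(|z|^2+m)\sh+C_\e\delta^2\bk t^{-3/2}.
\]
\end{lemma}

\pf Let $h=r+|z|^2$. We have $F=B\xi+R^{(2)}+\la|\eta|^2\eta+F_1$ with
$\norm{F_1}_{Y'}\les\delta h$. By \eqref{xial},
\[
\xi^{(3)}(t)=-i\int_0^te^{-i(t-\tau)H}\Pc
\big[B(\xi^{(3)}+\xi^{(1)})+\la|\eta|^2\eta+F_1\big]d\tau+\chi(t),
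\]
where
\[
\chi(t)=-i\sum_\al\int_0^\infty
\big[1_{\sigma<t}\,v_\al(t-\sigma)-e^{i\mu_\al\sigma}v_\al(t)\big]
e^{-i\sigma H}\Pc J_\al\,d\sigma .
\]
For the cubic term we use the second bound in \eqref{disp}. By H\"older's
inequality and \eqref{L4},
\[
\norm{|\eta|^2\eta}_{L^{12/11}\cap L^{4/3}}\les
\norm\eta^2_{L^{24/11}\cap L^4}\,r\les\delta^{1/6}r .
\]
To estimate $\chi$, fix $\ell\ge1$. For $\sigma\le\min(t,\ell)$, \eqref{slow}
bounds the bracket by $C\delta\int_{t-\sigma}^th\les\delta\ell^{5/4}h\sh(t)$.
For $\sigma>\ell$ we use $k\le\ell^{-1/4}k_1$. For $t<\sigma\le\ell$ the bracket
is at most $\delta^2$. Altogether,
\[
\norm{\xi^{(3)}}_Y\le C_0|\la|\,k*(\norm{\xi^{(3)}}_Y+m)
+C(\delta^{1/6}+\delta\ell^{5/4}+\ell^{-1/4})h\sh+C\delta^21_{t\le\ell}.
\]
By \eqref{rest}, $h\sh\les(|z|^2+m)\sh$. Apply Lemma \ref{conv}, choose $\ell$
large, and then choose $\delta$ small. \myqed

\section{Excited state equation and normal form}

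Instead of $n$ and $|z|^2$ we follow the norm of the profile, and its energy
above the ground state of the same norm:
\[
\tilde n=\norm{\Phi(y)}_2,\qquad I=\cE(\Phi(y))-\cE(Q_{\tilde n}).
\]
Let $D$ denote the derivative along the rotation $z\mapsto e^{-i\ka t}z$, with
$\theta$ fixed.

\begin{lemma}\label{In}
We have $\tilde n=n+O(|z|^2)$ and $I=\frac12\ka(n)|z|^2+O(|z|^3)$. Moreover,
\begin{align}
\Big|\frac{d\tilde n}{dt}\Big|&\les|z|^2r+r^2,\label{ndot}\\
\dot I&=-\bk{\eta,DR^{(2)}}+O(\delta|z|^2r+|z|r^2).\label{Idot}
\end{align}
\end{lemma}

\pf Subtracting the two equations in \eqref{mode} and pairing with $Q$ gives
$(Q,u_++u_-)=0$. So $\bk{Q,\zeta}=0$ and $\tilde n^2=n^2+\norm\zeta_2^2$. The
function $Q_n$ is a critical point of $\cE-\frac12E(n)\norm\cdot_2^2$. By
\eqref{mode}, the Hessian there takes the value $\ka(n)|z|^2$ on $\zeta$.
Expanding this functional at $Q_n+\zeta$ and at $Q_{\tilde n}$ gives the formula
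for $I$.

By \eqref{mod},
\begin{equation}\label{Omw}
\Omega_{kj}w_k=\bk{\eta,\pd_jR}+O(r^2).
\end{equation}
Since $\pd_\theta\Phi=i\Phi$, we have $\pd_k(\tilde n^2/2)=\Omega_{k\theta}$ and
$\Omega_{k\theta}U_k=\bk{\cE'(\Phi),i\Phi}=0$. Thus \eqref{ndot} is the
$\theta$ component of \eqref{Omw}.

From $\frac d{dn}\cE(Q_n)=nE(n)$ and \eqref{UR},
\[
\pd_kI=\bk{\cE'(\Phi)-E(\tilde n)\Phi,\pd_k\Phi}=\tilde U_j\Omega_{jk},
\]
where
\[
\tilde U=U+(E(\tilde n),0,0)=(0,0,-i\ka(n)z)+O(|z|^2).
\]
Antisymmetry gives $\tilde U_k\pd_kI=0$. As $\pd_\theta I=0$, also
$U_k\pd_kI=0$. Hence
$\dot I=-\tilde U_j\Omega_{kj}w_k=-\bk{\eta,\tilde U_j\pd_jR}+O(|z|r^2)$, which
implies \eqref{Idot}. \myqed

\begin{lemma}[normal form]\label{NF}
There are a constant $\Gamma=2\la^2\gamma(\mu)+O_0(\la^3)>0$ and a function
$\rho=\ka^{-1}\ka(n)|z|^2+O(|z|^3)$ of $(n,z)$ with the following property. Let
$v=ie^{i\theta}z^2$. Given $\e>0$, for all sufficiently small $\delta$,
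\begin{equation}\label{NF1}
\big|\dot\rho+2\Gamma\rho^2-4\la\bk{\xi^{(1)},vG}\big|
\le C_0\la^2\rho\,m\sh+\e(\rho\sh+m\sh)^2+\delta^3\bk t^{-3}.
\end{equation}
Consequently, again for all sufficiently small $\delta$,
\begin{equation}\label{NF2}
|\dot\rho+2\Gamma\rho^2|\le\e(\rho\sh)^2+C_\e(m\sh)^2+\delta^3\bk t^{-3}.
\end{equation}
\end{lemma}

\pf By \eqref{R2},
\begin{equation}\label{DR}
DR^{(2)}=-2\ka\la v\Pc G+O_0(\la^2|z|^2).
\end{equation}
Let $K_1=K(\theta,1,0)$. The function $P=\bk{(1+K_1)\xi^{(2)},DR^{(2)}}$ is a
real homogeneous quartic polynomial in $(z,\bar z)$, independent of $\theta$.
Define $\Gamma$ by letting $\ka\Gamma$ be its coefficient of $|z|^4$. Then
\eqref{xi20} and \eqref{DR} give $\ka\Gamma=2\ka\la^2\gamma(\mu)+O_0(\la^3)$.
The other quartic monomials are eigenfunctions of $D$ with nonzero eigenvalues.
So $P-\ka\Gamma|z|^4=DP_1$ for a real quartic $P_1$. Set
\[
\rho=2\ka^{-1}(I+P_1).
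\]
By \eqref{slow}, $\dot P_1=DP_1+O(\delta|z|^4+|z|^3r^2)$. Insert
$\eta=(1+K_1)(\xi^{(1)}+\xi^{(2)}+\xi^{(3)})+O(\delta r)$ into \eqref{Idot} and
use \eqref{DR}. This gives
\[
\dot\rho=-2\Gamma\rho^2+4\la\bk{\xi^{(1)},vG}
+O_0\big(\la^2\rho m+|\la|\rho\norm{\xi^{(3)}}_Y\big)+O\big(\delta(\rho+r)^2\big).
\]
Now apply \eqref{rest}, and Lemma \ref{xi3} with a smaller $\e$. The last term
in that lemma contributes
$C_\e\delta^2\rho\bk t^{-3/2}\le\frac\e2\rho^2+C_\e'\delta^4\bk t^{-3}$. This
proves \eqref{NF1}. Young's inequality then gives \eqref{NF2}. \myqed

\section{Convergence to a ground state}

\begin{lemma}\label{apriori}
Let $0\le a<3/4$. If the solution is $\delta$-close on $[0,t]$, then
\[
\bk t^{2a}\rho(t)+\norm\rho_{a,t}^2\les\rho(0)+\delta^3+\norm m_{a,t}^2
+a^2\int_0^t\bk\tau^{2a-2}d\tau .
\]
\end{lemma}

\pf Multiply \eqref{NF2} by $\bk\tau^{2a}$ and integrate. The derivative of the
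weight contributes
$2a\bk\tau^{2a-1}\rho\le\Gamma\bk\tau^{2a}\rho^2+\Gamma^{-1}a^2\bk\tau^{2a-2}$.
For a fixed small $\e$, the term $\e\norm{\rho\sh}_{a,t}^2$ is absorbed by Lemma
\ref{conv}(b). \myqed

Write $\pi=(\theta,n,\xi)$ for the coordinates other than $z$. Define
\begin{align*}
\cP_a(\delta)&=\{\pi:\ \xi\in\Pc Z_a,\quad|n-1|+[\xi]_a<\delta^2,\quad
|\la|\norm\xi_2^2<2\la_0\},\\
\cU_a(\delta)&=\{\psi:\ \pi\in\cP_a(\delta),\quad|z|<\delta^2\}.
\end{align*}
The set $\cU_a(\delta)\subset\cU_0(\delta)$ is open in $Z_a$. Its elements
satisfy \eqref{stand}, because $\norm\psi_2\le\norm\xi_2+2$.

\begin{lemma}\label{stable}
A solution with $\psi_0\in\cU_0(\delta)$ exists and is $\delta$-close on
$[0,\infty)$. As $t\to\infty$ we have $z\to0$, $r\to0$, and $n$ converges.
\end{lemma}

\pf While the solution is $\delta$-close, Lemma \ref{apriori} gives
$\rho+\norm\rho_{0,t}^2\les\delta^3$. Then \eqref{rest} gives
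$r+\norm r_{0,t}\les\delta^{3/2}$, and Lemma \ref{In} gives $|n-1|\les\delta^2$.
Hence $|n-1|+|z|+r\le\delta/2$. By \eqref{L4} and the conservation laws, the
$H^1$ norm stays bounded. The first claim follows by continuity. Now
$\rho\in L^2$, and $\dot\rho\in L^1$ by \eqref{NF2}, so $\rho\to0$. Finally
$r\to0$ by \eqref{rest}, and $\tilde n$ converges by \eqref{ndot}. \myqed

The next lemma is the reason why no smallness in $X$ is required.

\begin{lemma}\label{enter}
Let $a=0$ or $1/2<a<3/4$, and let $\psi_0\in\cB\cap Z_a$ with $n_\infty=1$. For
every small $\delta$ we have $\psi(T)\in\cU_a(\delta)$ for all large $T$.
\end{lemma}

\pf By \eqref{basin}, $|n-1|+|z|+r\to0$. The $L^2$ condition in $\cP_a$ holds
because $\norm\xi_2\le\norm\psi_2+C_0|\la|$. It remains to show that
$[\xi(T)]_a\to0$. By Lemma \ref{flow} we may shift time so that the solution is
$\delta$-close on $[0,\infty)$ and $\norm m_{a,\infty}<\infty$. In this proof
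constants may depend on the solution. With $h=r+|z|^2$, Duhamel's formula gives
\[
m_{\xi(T)}(t)\les m(T+t)+\int_0^Tk(T+t-\tau)h(\tau)\,d\tau\le(m+k*h)(T+t).
\]
The right side tends to $0$ uniformly in $t$. If $a=0$, then $h\in L^2$ by Lemma
\ref{apriori} and \eqref{rest}, and we are done.

If $a>1/2$, the same two estimates give $h\les m\sh+\bk\tau^{-1}$. The
contributions of $m$ and $m\sh$ to $\norm{m_{\xi(T)}}_{a,\infty}$ are bounded by
tails of convergent integrals. Also
$\norm{k(\cdot+\sigma)}_{a,\infty}\les\sigma^{a-1}$ for $\sigma>0$. By
Minkowski's inequality, the contribution of $\bk\tau^{-1}$ is at most
\[
C\int_0^T(T-\tau)^{a-1}\bk\tau^{-1}d\tau\les T^{a-1}\log T\to0 .
\]
\myqed

Lemmas \ref{stable} and \ref{enter} with $a=0$ show that $\cB$ is open in $H^1$.

\section{The dichotomy}

From now on $a\in(1/2,3/4)$ is fixed. For $T\le\infty$ consider the condition
\begin{equation}\label{HT}
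\text{the solution is $\delta$-close on $[0,T]$, and }\norm m_{a,T}\le\delta .
\end{equation}
It holds with $T=\infty$ for data in $\cU_a(\delta)$. Put $p(t)=\bk t\rho(t)$.
Under \eqref{HT}, Lemma \ref{apriori} gives $p\le C$ on $[0,T]$, and so
$\rho\sh\les\bk t^{-1}$.

\begin{lemma}\label{fast}
There is $c_*\in(0,1/(4\Gamma)]$, independent of $\delta$, with the following
property. Assume \eqref{HT}, that $p\le c_*$ on $[0,T]$, and that either
$T=\infty$ or $z(T)=0$. Then
\[
|z(t)|\les\norm m_{a,T}^2\bk t^{-2a}\quad(0\le t\le T),\qquad
\norm r_{a,T}\les\norm m_{a,T}.
\]
\end{lemma}

\pf By Lemma \ref{In}, $\sqrt I$ is comparable to $|z|$, and
$|\frac d{dt}\sqrt I|\les r\sqrt I+r^2$ almost everywhere. By \eqref{rest},
$r\les m\sh+c_*\bk t^{-1}$. Since $a>1/2$, we have $\int_0^Tm\sh\les\delta$. For
small $c_*$, the Gronwall factor $\exp(C\int_t^\tau r)$ is therefore at most
$2(\bk\tau/\bk t)^{1/4}$. Integrating backward from $T$,
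\begin{equation}\label{back}
|z(t)|\les\int_t^T\Big(\frac{\bk\tau}{\bk t}\Big)^{1/4}r(\tau)^2\,d\tau .
\end{equation}
When $T=\infty$ the boundary term vanishes because
$|z(\tau)|\les\bk\tau^{-1/2}$.

Let $M=\norm m_{a,T}$ and $A=\sup_{t\le T}\bk t|z(t)|$. By \eqref{back},
$A\les M^2+c_*^2$, so $A$ is small. Now \eqref{rest} gives
$r\les m\sh+A^2\bk t^{-3/2}$, and so $\norm r_{a,T}\les M+A^2$. Using
\eqref{back} again,
\[
|z(t)|\les(M^2+A^4)\bk t^{-2a}.
\]
Thus $A\les M^2+A^4$. Since $A$ is small, $A\les M^2$, and both claims follow.
\myqed

\begin{lemma}\label{trap}
Let $0<\e\le c_*/4$, and let $\delta$ be small depending on $\e$. Assume
\eqref{HT} and $p(t_0)\ge c_*$ for some $t_0\le T$. Then $p\ge c_*/2$ on
$[t_0,T]$. If $T=\infty$, then
\[
\limsup_{t\to\infty}\Big|p(t)-\frac1{2\Gamma}\Big|\le\frac\e{\Gamma c_*}.
\]
\end{lemma}

\pf Apply \eqref{NF2} with a smaller $\e$, and use $\rho\sh\les\bk t^{-1}$ and
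$\int_0^T\bk t(m\sh)^2\les\delta^2$. For small $\delta$ we get
\[
\Big|\dot p-\frac{p(1-2\Gamma p)}{\bk t}\Big|\le\frac\e{\bk t}+f(t),\qquad
f\ge0,\quad\int_0^Tf\le\e .
\]
Where $c_*/2\le p\le c_*$ we have $p(1-2\Gamma p)\ge c_*/4\ge\e$, and so
$\dot p\ge-f$. Hence $p$ cannot cross this interval downward. For $t\ge t_0$,
the function $u=|p-1/(2\Gamma)|$ then satisfies
$\dot u\le(\e-\Gamma c_*u)\bk t^{-1}+f$ almost everywhere. Integration gives the
last claim. \myqed

\pfof{Theorem \ref{main1} (1) and (3)}
Choose $a$ with $X\subset Z_a$, and scale so that $n_\infty=1$. Given $\e$, take
$\delta$ as in Lemma \ref{trap}. By Lemma \ref{enter} we can shift time so that
$\psi_0\in\cU_a(\delta)$. If $p\le c_*$ for all $t$, Lemma \ref{fast} shows that
the solution is radiation dominated, with $\sigma=2a-1$. If the solution is not
radiation dominated, Lemma \ref{trap} therefore applies, for every $\e$. Since
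$\rho/|z|^2\to1$, it follows that $t|z|^2\to1/(2\Gamma)$. This proves (1).

If the original datum is in $L^1$, then $m\les\bk t^{-3/2}$ after the shift, by
Lemma \ref{flow}. Lemma \ref{In} gives
\[
|n(t)-1|\les|z(t)|^2+\int_t^\infty(|z|^2r+r^2)\,d\tau .
\]
In the resonance dominated case \eqref{rest} gives $r\les\bk t^{-1}$. In the
radiation dominated case it gives $r\les\bk t^{-3/2}$, and then
$|z|\les\bk t^{-2}$ by \eqref{back}. Since the coordinates are smooth in $Y$,
$d(t)$ is comparable to $|n-1|+|z|+r$. This proves (3). \myqed

\section{Radiation dominated solutions}

\subsection{Continuity estimates}

\begin{lemma}\label{diff}
Let two solutions be $\delta$-close on $[0,T]$, $T<\infty$, and let both satisfy
\begin{equation}\label{fasthyp}
|z(t)|\le\delta\bk t^{-2a}\ \text{ on }[0,T],\qquad\norm r_{a,T}\le\delta .
\end{equation}
Let $A_0=|\df y(0)|+[\df\xi(0)]_a$, and let $\vartheta(t)=\int_0^t\ka(n)\,d\tau$
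be computed along the first solution. Then, uniformly in $T$,
\begin{equation}\label{dz}
\big|e^{i\vartheta(T)}\df z(T)-e^{i\vartheta(t)}\df z(t)\big|
\les\delta A_0\bk t^{1/2-a},\qquad0\le t\le T .
\end{equation}
\end{lemma}

\pf We allow $\df\theta$ to grow linearly, and give up one power of $t$ in
$\df\xi$. Let $r_1=\norm{\df\xi}_Y$ and
\[
A_1=\sup_{[0,T]}\big(\bk t^{-1}|\df\theta|+|\df n|+|\df z|\big),\qquad
A_2=\norm{r_1}_{a-1,T}.
\]
Note that $\bk t|z|\les1$ and $\norm z_{a,T}\les\delta$. By \eqref{dF},
\[
\norm{\df F}_{Y'}\le C_0\la_0r_1+CA_1(\bk tr+|z|).
\]
Duhamel's formula and Lemma \ref{conv} give
\begin{equation}\label{A2}
A_2\les A_0+\delta A_1 .
\end{equation}
By \eqref{Uest} and \eqref{west},
\[
|\df\dot\theta+\df E(n)|+|\df\dot n|+\Big|\frac d{dt}(e^{i\vartheta}\df z)\Big|
\les A_1(|z|+r+\bk tr^2)+(|z|+r)r_1 .
\]
The Schwarz inequality gives
\[
\int_t^T(|z|+r)\les\delta\bk t^{1/2-a},\qquad
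\int_t^T(|z|+r)r_1\les\delta A_2\bk t^{1-2a}.
\]
Also $\int_t^T\bk\tau r^2\les\delta^2\bk t^{1-2a}$. So the integral over $[t,T]$
of the right side above is at most $C\delta(A_1+A_2)\bk t^{1/2-a}$. Integrating
first $\df n$ and $\df z$, and then $\df\theta$, we obtain
$A_1\les A_0+\delta(A_1+A_2)$. With \eqref{A2} this gives $A_1+A_2\les A_0$, and
\eqref{dz} follows. \myqed

\subsection{Proof of Theorem \ref{main1} (2)}

Fix a small $\delta$, and write $\cP=\cP_a(\delta)$ and $\cU=\cU_a(\delta)$. Let
$\cM_0$ be the set of data in $\cU$ for which $p\le c_*$ for all $t\ge0$. By
Lemmas \ref{fast} and \ref{trap}, a datum in $\cU\cap\cB$ is radiation dominated
exactly when it lies in $\cM_0$. Norms of increments of $\pi$ are taken in
$\R^2\times Z_a$.

\medskip
1. {\it For each $\pi\in\cP$ there is $z_0$ with $(\pi,z_0)\in\cM_0$.} Let
$\Psi_T(\pi,z_0)=z(T)$, which is a smooth function on $\cU$. Suppose that
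$\Psi_T(\pi,z_0)=0$. Then $p(T)=0$, so $p\le c_*$ on $[0,T]$ by Lemma
\ref{trap}. Lemma \ref{fast} then gives $|z_0|\les\delta^4$. Hence
$\Psi_T(\pi,\cdot)$ has no zero on the circle $|z_0|=\delta^2/2$, for any
$T\ge0$. Its winding number on this circle is $1$ at $T=0$, and so for all $T$.
Thus it has a zero $z_T$ inside the circle. Let $z_0$ be a limit point of $z_T$
as $T\to\infty$. By continuous dependence on the data, $(\pi,z_0)\in\cM_0$.

\medskip
2. {\it $\cM_0$ is a Lipschitz graph.} By Lemma \ref{fast}, solutions starting
in $\cM_0$ satisfy \eqref{fasthyp} for all $T$, even with $\delta/2$ in place of
$\delta$. For two of them, letting $T\to\infty$ in \eqref{dz} gives
\begin{equation}\label{dzM}
|\df z(t)|\les\delta\big(|\df z(0)|+\norm{\df\pi}\big)\bk t^{1/2-a},
\end{equation}
where $\df\pi$ is the difference at time $0$. Taking $t=0$ we get
$|\df z(0)|\les\delta\norm{\df\pi}$. So $\cM_0=\{z=g(\pi)\}$ with $g$ Lipschitz
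on $\cP$. Lemma \ref{fast} gives $|g(\pi)|\les[\xi]_a^2$, and
$[\xi]_a\le C\norm\eta_X$ when $X\subset Z_a$.

\medskip
3. {\it $g$ is $C^1$.} Fix $T$. For $z_0$ near $g(\pi)$, the solution with datum
$(\pi,z_0)$ satisfies \eqref{fasthyp} on $[0,T]$, by continuity. Apply
\eqref{dz} with $t=0$ and let $z_0\to g(\pi)$. At the point $(\pi,g(\pi))$, the
real linear map $e^{i\vartheta(T)}\pd_{z_0}\Psi_T$ is then within $C\delta$ of
the identity. Hence $\norm{(\pd_{z_0}\Psi_T)^{-1}}\le2$, and
\[
\Lambda_T(\pi)=-\big[(\pd_{z_0}\Psi_T)^{-1}\pd_\pi\Psi_T\big](\pi,g(\pi))
\]
is continuous in $\pi$ in operator norm. For two points of the graph, Taylor's
formula and \eqref{dzM} give
\[
\pd_{z_0}\Psi_T\,\df g+\pd_\pi\Psi_T\,\df\pi+o(\norm{\df\pi})
=\df z(T)=O\big(\bk T^{1/2-a}\norm{\df\pi}\big).
\]
Therefore, uniformly in $\pi$,
\[
\limsup_{\df\pi\to0}
\frac{|g(\pi+\df\pi)-g(\pi)-\Lambda_T(\pi)\df\pi|}{\norm{\df\pi}}\les\bk T^{1/2-a}.
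\]
It follows that $\norm{\Lambda_T-\Lambda_{T'}}\les\bk T^{1/2-a}$ for $T'\ge T$.
So $\Lambda_T$ converges uniformly to a continuous limit. By the last display,
this limit is the Fr\'echet derivative of $g$.

\medskip
4. {\it The global statement.} Choose $a$ with $X\subset Z_a$. Let
$\psi_0\in\cB\cap X$, scaled so that $n_\infty=1$, and take $T$ with
$S_T\psi_0\in\cU$. Radiation domination is invariant under time shifts. So near
$\psi_0$ the set $\cM$ is the zero set of $(z-g(\pi))\circ S_T$. By Lemma
\ref{flow} this is a $C^1$ map from an open subset of $Z_a$ to $\C$, with
surjective derivative. The derivative remains surjective on the dense subspace
$X$. Hence $\cM$ is a relatively closed $C^1$ submanifold of $\cB\cap X$ of real
codimension two. Near a ground state it is the graph of $g$. \myqed

\section{Weakly localized solutions}

\pfof{Theorem \ref{main2} (1)}
Scale and shift time so that the solution is $\delta$-close on $[0,\infty)$. By
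Lemmas \ref{embed} and \ref{flow}, $\norm m_{s,\infty}<\infty$. Since $s<1/2$,
Lemma \ref{apriori} gives $\norm\rho_{s,\infty}<\infty$. By \eqref{NF2} and the
Schwarz inequality, the derivative of $\bk t^{2s}\rho$ is integrable. So this
function has a limit. A nonzero limit would make
$\bk t^{2s}\rho^2$ comparable to $t^{-2s}$, which is not integrable. \myqed

\subsection{An incoming wave that feeds the excited state}

\begin{lemma}\label{pump}
Let $\delta$ be small, and let $\psi_0\in\cU_a(\delta)\cap\cB$ be resonance
dominated. There are $c,L_0>0$ with the following property. Whenever
$T\ge L\ge L_0$, there is $\tilde\psi_0\in\cB$ with
\[
\norm{\tilde\psi_0-\psi_0}_{H^1}\les L^{-1/2},\qquad
\norm{\bk x(\tilde\psi_0-\psi_0)}_2\les TL^{-1/2},
\]
whose solution is $\delta$-close on $[0,\infty)$ and satisfies
$|z(t)|\ge cL^{-1/2}$ for some $t\in[T,2T]$.
\end{lemma}

\pf Let
\[
\beta(t)=\frac1{2T+L-t}\quad(0\le t\le2T),\qquad A=\frac1{\gamma_0|\la|},\qquad
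\mathcal G(\tau)=(G,e^{-i\tau H}\Pc G).
\]
Let $\mathcal K$ be the set of $b\in C([T,2T];\C)$ with $|b|\le A\beta$. We
extend $b$ by zero, and note that $\norm b_{L^2}\les L^{-1/2}$. Keep $y(0)$ fixed
and add to $\xi(0)$ the function
\[
f_b=\int_T^{2T}b(\sigma)e^{i\sigma H}\Pc G\,d\sigma .
\]
That is, $\tilde\psi_0=\psi_0+(1+K(y(0)))f_b$. Below, $m_0$ is the function $m$
of $\psi_0$, and all other quantities belong to $\tilde\psi_0$. Thus
$m\le m_0+m_{f_b}$.

\medskip
1. {\it Size of $f_b$.} Let
$u(t)=\int_t^{2T}b(\sigma)e^{i(\sigma-t)H}\Pc G\,d\sigma$, so that $u(0)=f_b$.
Both $\mathcal G(\tau)$ and $(HG,e^{-i\tau H}\Pc G)$ are $O_0(\bk\tau^{-3/2})$.
Expanding $(u,u)$ and $(u,Hu)$ and using Young's inequality, we get
$\norm{u(t)}_{H^1}\les\norm b_{L^2}$. From $i\pd_tu=Hu-ib\Pc G$ we have
$|\frac d{dt}\norm{\bk xu}_2|\les\norm u_{H^1}+|b|$. Since $u(2T)=0$, it follows
that $\norm{\bk xf_b}_2\les TL^{-1/2}$. This proves the two norm bounds. For
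large $L_0$, $\tilde\psi_0$ lies in the $H^1$-open set $\cU_0(\delta)\cap\cB$, so
Lemma \ref{stable} applies.

\medskip
2. {\it Bounds valid for all $b\in\mathcal K$.} If $\sigma-t\le1/(2\beta(t))$,
then $\beta(\sigma)\le2\beta(t)$. Splitting the integral at this point, we find
for $0\le t\le2T$ and $\ell\ge0$ that
\begin{equation}\label{tail}
\int_{[T,2T]\cap\{|\sigma-t|\ge\ell\}}\bk{t-\sigma}^{-3/2}\beta(\sigma)\,d\sigma
\le C_0\big(\bk\ell^{-1/2}+\beta(t)^{1/2}|\log\beta(t)|\big)\beta(t).
\end{equation}
Taking $\ell=0$, and using that $\beta$ is increasing, we get
\begin{equation}\label{mb}
m_{f_b}\sh\le C_0A\beta\quad\text{on }[0,2T].
\end{equation}
Taking $\ell=T-t$ for $t\le T$ gives $\norm{m_{f_b}}_{a,T}\les T^{a-1}\log T$.
So \eqref{HT} holds on $[0,T]$ if $L_0$ is large.

The unperturbed solution has $p(t_0)>c_*$ for some $t_0$, by Lemma \ref{fast}.
For large $L_0$ the same is true of the perturbed one, by continuity in $H^1$,
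and $t_0\le T$. Lemma \ref{trap} gives
\begin{equation}\label{pT}
p(T)\ge c_*/2 .
\end{equation}
On $[0,T]$ we have $\rho\les\bk t^{-1}$. On $[T,2T]$, Lemma \ref{apriori} and
\eqref{mb} give $\rho(t)\les T^{-1}+\int_T^t\beta^2\les\beta(t)$. Hence
\begin{equation}\label{upper}
\rho\sh\les\beta,\quad r\les\beta+m_0\sh\quad\text{on }[T,2T],\qquad
\int_T^{2T}(m_0\sh)^2\les T^{-2a}.
\end{equation}

\medskip
3. {\it Choice of $b$.} Let $c_1=c_*/16$ and $v=ie^{i\theta}z^2$. Consider the
map
\[
b\longmapsto(\mathrm{sgn}\,\la)\,A\beta\,\frac v{\max(|v|,c_1\beta)} .
\]
It sends $\mathcal K$ continuously into itself. Since $\dot y$ is bounded, its
image is equicontinuous. By Schauder's theorem it has a fixed point, which we
call $b$ from now on.

Put $\tilde v=e^{i\mu t}v/\beta$. By \eqref{slow} and \eqref{upper},
$|d\tilde v/dt|\les\delta+L^{-1}+T^{1/2}(m_0\sh)^2$ on $[T,2T]$. The quantity
$e^{i\mu t}b/\beta$ is a Lipschitz function of $\tilde v$. So for fixed $\ell$
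and $t,\sigma\in[T,2T]$ with $|t-\sigma|\le\ell$,
\[
|b(\sigma)-e^{i\mu(t-\sigma)}b(t)|\le C_\ell(\delta+L^{-1/2})\beta(t).
\]
For $|t-\sigma|>\ell$ we use \eqref{tail}. Recall that
$\int_\R e^{i\mu\tau}\mathcal G(\tau)\,d\tau=2\gamma(\mu)\ge\frac32\gamma_0$.
Choose $\ell$ large depending only on $V$, then $\delta$ small and $L_0$ large.
For $T+\ell\le t\le2T-\ell$ we obtain
\[
\Big|\int b(\sigma)\mathcal G(t-\sigma)\,d\sigma-2\gamma(\mu)b(t)\Big|
\le\tfrac14\gamma_0A\beta(t).
\]
If in addition $|z(t)|^2\ge c_1\beta(t)$, then
\begin{equation}\label{gain}
4\la\bk{e^{-itH}f_b,vG}=4\la\Re\Big(\bar v\int b(\sigma)\mathcal G(t-\sigma)\,d\sigma\Big)
\ge5\beta|z|^2\ge4\beta\rho .
\end{equation}

\medskip
4. {\it Growth of $\rho$.} By \eqref{mb},
$C_0\la^2m_{f_b}\sh\le\beta$ if $\la_0$ is small. At times when \eqref{gain}
holds, \eqref{NF1} and \eqref{upper} therefore give
\[
\dot\rho\ge3\beta\rho-3\Gamma\rho^2-C\e\beta^2-C(m_0\sh)^2-\bk t^{-3}.
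\]
For $q=\rho/\beta$ this implies
\begin{equation}\label{qdot}
\dot q\ge\beta(2q-3\Gamma q^2-C\e)-f,\qquad f=CT\big((m_0\sh)^2+\bk t^{-3}\big).
\end{equation}
Here $\int_T^{2T}f\les T^{1-2a}$, which is less than $c_*/8$ for large $L_0$. We
fix $\e$ with $C\e\le c_*/8$; this is the last condition on $\delta$.

By \eqref{pT}, $q(T)\ge c_*/2$. On $[T,T+\ell]$, \eqref{NF2} and \eqref{upper}
give $|\dot q|\les T^{-1}+f$. So $q(T+\ell)\ge c_*/4$ for large $L_0$. At any
time in $[T+\ell,2T-\ell]$ with $c_*/8\le q\le c_*/4$ we have
$|z|^2\ge c_1\beta$, and \eqref{qdot} gives $\dot q\ge-f$. Hence $q\ge c_*/8$ on
this whole interval. At $t=2T-\ell$ this says that
$\rho\ge c_*/(8(L+\ell))$. \myqed

\subsection{Proof of Theorem \ref{main2} (2)}

For $j\ge1$ let $\mathcal O_j$ be the set of $\psi_0\in\cB\cap X_s$ such that
$\psi(t)\in\cN$ and $t^s|z(t)|>j\omega(t)$ for some $t\ge j$. This set is open.
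By Baire's theorem it suffices to show that it is dense.

By Theorem \ref{main1}, the resonance dominated data in $\cB\cap L^{2,1}$ are
dense in $\cB\cap X_s$. Take one such $\psi_0$, scaled so that $n_\infty=1$. By
Lemma \ref{enter} there is $T_0$ with $\psi(T_0)\in\cU_a(\delta)$. Fix a small
$\e_1>0$ and put $L=\e_1^{-2}T^{2s}$. Since $s<1/2$, we have $T\ge L\ge L_0$ for
all large $T$. Apply Lemma \ref{pump} to $\psi(T_0)$. By H\"older's inequality,
the perturbation has $X_s$ norm at most $CT^sL^{-1/2}=C\e_1$.

Now pull the perturbed state back by $S_{-T_0}$. By Lemma \ref{flow}, the
resulting datum tends to $\psi_0$ in $X_s$ as $\e_1\to0$, uniformly in $T$. At
some $t\in[T_0+T,T_0+2T]$ its solution satisfies
\[
t^s|z(t)|\ge cT^sL^{-1/2}=c\e_1 .
\]
For fixed $\e_1$ and large $T$, the right side exceeds $j\omega(t)$. So this
datum lies in $\mathcal O_j$. \myqed

\end{document}
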